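# The genus two Jones representation on the Torelli group, via Schur's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kasahara's results on the expansion of the genus two Jones representation at $t=-1$. By Schur's lemma, there is up to scale only one equivariant homomorphism from the Torelli group to the traceless $5\times5$ matrices. This determines the first graded quotient and identifies it with the image of the second Johnson homomorphism. One commutator identity then handles all higher degrees.

## 1. The theorem, previous work, and what is new

Let $\mathcal M$ be the mapping class group of the closed oriented surface $\Sigma$ of genus two. The Torelli group $\mathcal I$ is the kernel of the surjection $\mathcal M\to Sp(4,\mathbb Z)$. The group $\mathcal M$ is generated by the twists $\zeta_1,\dots,\zeta_5$ about the standard chain of curves $C_1,\dots,C_5$. The element $\xi=\zeta_1\cdots\zeta_5$ satisfies $\zeta_{i+1}=\xi\zeta_i\xi^{-1}$.

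The Jones representation $\rho:\mathcal M\to GL(5,\mathbb Z[t^{\pm1}])$ of [J], normalized as in [K1], is given by

$$
\begin{aligned}
\rho(\zeta_1):\quad& e_i\mapsto -t^{-2}e_i\ \ (i=1,2,4),\qquad e_3\mapsto t^3e_3+t^{-2}(e_2+e_4),\qquad e_5\mapsto t^3(e_1+e_5),\\
\rho(\xi):\quad& e_1\leftrightarrow e_3,\qquad e_2\mapsto e_4\mapsto e_5\mapsto e_2 .
\end{aligned}\tag{1}
$$

Both matrices have determinant $-1$. Substituting $t=-e^h$ gives $\varphi:\mathcal M\to GL(5,\mathbb Q[[h]])$. As in [K1, §3], put

$$\mathcal F_k=\{f\in\mathcal I:\varphi(f)\equiv1 \bmod h^k\}\qquad(k\ge1).$$

Let $\Gamma_{a,b}$ be the irreducible $Sp(4,\mathbb Q)$-module of highest weight $aL_1+b(L_1+L_2)$. Let $\tau$ be the second Johnson homomorphism, which in genus two is defined on all of $\mathcal I$.

**Theorem.** *We have $\mathcal F_1=\mathcal I$. The conjugation action of $\mathcal M$ on $(\mathcal F_k/\mathcal F_{k+1})\otimes\mathbb Q$ factors through $Sp(4,\mathbb Z)$ and extends to a rational representation of $Sp(4,\mathbb Q)$. Moreover:*

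- **(a)** $(\mathcal I/\mathcal F_2)\otimes\mathbb Q\cong\Gamma_{0,2}$.
- **(b)** $\ker\tau=\mathcal F_2$. *In particular, $\tau$ factors through $\rho|_{\mathcal I}$.*
- **(c)** $(\mathcal F_k/\mathcal F_{k+1})\otimes\mathbb Q$ *contains $\Gamma_{0,2}$ for odd $k$ and $\Gamma_{2,0}$ for even $k$.*

**Previous work.** Parts (a), (b) and (c) are Theorem 1.1, Corollary 1.2 and Theorem 1.3 of Kasahara [K1]. His proof is the simplest I know, although I have not been able to search the literature.

**What is new.** The contribution is the proof, which removes the main computation from each part.

| Part | Proof in [K1] | Proof here |
|---|---|---|
| (a) | The full matrix of a separating twist, its expansion and change of basis, and two tables of weight vectors | Schur's lemma and one eigenvector read from (1) |
| (b) | Morita's formula for $\tau$, a further weight decomposition, and a comparison through the enveloping algebra | The same application of Schur's lemma, with no value of $\tau$ computed |
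| (c) | Weight multiplicities in $[\Gamma_{0,2},\Gamma_{0,2}]$ and $[\Gamma_{0,2},\Gamma_{2,0}]$ | The identity $[P,E\pm E^*]=E\mp E^*$ |

The preliminary Steps 1 and 2 below have counterparts in [K1] and are proved here in full. No lemma of [K1] is assumed.

Section 4, which the proof of the Theorem does not use, shows that the inclusions in (c) are equalities. I recall that the sequel [K2] studies these quotients further, so I claim no priority for that statement.

## 2. Background

Put $H=H_1(\Sigma;\mathbb Q)$. Let $\omega\in\Lambda^2H$ be the symplectic class, and let $V=\Lambda^2H/\mathbb Q\omega$. The wedge product $\Lambda^2H\times\Lambda^2H\to\Lambda^4H\cong\mathbb Q$ is a nondegenerate invariant symmetric form, and $\omega\wedge\omega\neq0$. Hence $V\cong\omega^\perp$ inherits such a form. Write $X^*$ for the adjoint of $X\in\operatorname{End}V$, and set

$$S=\{X: X^*=X,\ \operatorname{tr}X=0\},\qquad A=\{X:X^*=-X\}.$$

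We use three standard facts. None concerns the Jones representation, and all are also inputs to [K1].

**(F1)** The group $\mathcal I$ is the normal closure in $\mathcal M$ of $\psi=(\zeta_1\zeta_2)^6$, the twist about the boundary of a regular neighbourhood of $C_1\cup C_2$ [P].

**(F2)** $S\cong\Gamma_{0,2}$ and $A\cong\Gamma_{2,0}$. These have dimensions $14$ and $10$ [FH, §16.2].

**(F3)** The homomorphism $\tau$ is $\mathcal M$-equivariant, its image is torsion-free abelian, and $\tau(\mathcal I)\otimes\mathbb Q\cong\Gamma_{0,2}$. See [M], and [A] for torsion-freeness, which [K1] uses tacitly. This fact is needed only for (b).

## 3. Proof of the Theorem

### Step 1. The constant term

Choose the sign of the intersection form and orient the classes $c_i=[C_i]$ so that

$$\zeta_i(x)=x+(x\cdot c_i)c_i,\qquad c_i\cdot c_{i+1}=1.$$

Then $c_1,\dots,c_4$ is a basis of $H$, with $c_5=-c_1-c_3$, and $\xi c_i=c_{i+1}$ for $i\le4$. Write $c_{ij}=c_i\wedge c_j$. Since $c_1,c_2,c_4,c_5$ is a symplectic basis,

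$$\omega=c_{12}+c_{45}=c_{12}+c_{14}+c_{34}.$$

We may therefore identify $\mathbb Q^5$ with $V$ by

$$(e_1,e_2,e_3,e_4,e_5)=(c_{13},\,c_{34},\,c_{42},\,c_{12},\,c_{32}).$$

The twist $\zeta_1$ sends $c_2$ to $c_2-c_1$ and fixes $c_1,c_3,c_4$. So on $V$ it fixes $e_1,e_2,e_4$ and sends

$$e_3\mapsto e_3+c_{14}=e_3-e_2-e_4,\qquad e_5\mapsto e_5+e_1.$$

The element $\xi$ sends $(e_1,\dots,e_5)$ to

$$(c_{24},c_{45},c_{53},c_{23},c_{43})=-(e_3,e_4,e_1,e_5,e_2).$$

These two maps are the negatives of those in (1) at $t=-1$. Hence, for every $g\in\mathcal M$, *the constant term of $\varphi(g)$ is, up to sign, the natural action of $g$ on $V$.* The sign is $+$ for words of even length in the $\zeta_i$. Thus $\varphi(\psi)\equiv1\bmod h$, and (F1) gives $\mathcal F_1=\mathcal I$.

### Step 2. Leading coefficients

This step is the usual formalism of congruence filtrations [L]. For $f\in\mathcal F_k$ write

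$$\varphi(f)=1+h^k\delta_k(f)+O(h^{k+1}),\qquad \delta_k(f)\in\operatorname{End}V.$$

Multiplying series shows that $\delta_k$ is a homomorphism to the additive group, with kernel $\mathcal F_{k+1}$. Its values are traceless, since $\det\varphi(f)$ is constant. By Step 1 it is *equivariant*:

$$\delta_k(gfg^{-1})=g\,\delta_k(f)\,g^{-1}\qquad(g\in\mathcal M).$$

So $(\mathcal F_k/\mathcal F_{k+1})\otimes\mathbb Q$ is identified with the $\mathbb Q$-span $U_k$ of $\delta_k(\mathcal F_k)$, an $Sp(4,\mathbb Z)$-stable subspace of $\mathfrak{sl}(V)$.

The subspace $U_k$ is also stable under $Sp(4,\mathbb Q)$, by the standard density argument. For an integral class $a$, the transvection $x\mapsto x+r(x\cdot a)a$ acts on $\operatorname{End}V$ polynomially in $r$. It preserves $U_k$ for all integers $r$, hence for all rational $r$. These transvections generate $Sp(4,\mathbb Q)$.

Finally, for $f\in\mathcal F_1$ and $g\in\mathcal F_k$, the matrix identity $xyx^{-1}y^{-1}=1+(xy-yx)x^{-1}y^{-1}$ gives

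$$\varphi(fgf^{-1}g^{-1})=1+h^{k+1}[\delta_1(f),\delta_k(g)]+O(h^{k+2}).$$

Therefore

$$[U_1,U_k]\subseteq U_{k+1}.\tag{2}$$

### Step 3. Uniqueness

Let $H'=\langle c_1,c_2\rangle$ and $H''=\langle c_4,c_5\rangle$. The splitting $H=H'\oplus H''$ gives an orthogonal splitting

$$V=\mathbb Qc_{12}\oplus W,\qquad W=H'\wedge H''\cong H'\otimes H''.$$

Let $P=P^*$ be the orthogonal projection onto the line $\mathbb Qc_{12}=\mathbb Qe_4$.

**Lemma.** *Every equivariant homomorphism $\theta:\mathcal I\to\mathfrak{sl}(V)$ satisfies $\theta(\psi)=\lambda(1-5P)$ for some $\lambda\in\mathbb Q$. The number $\lambda$ determines $\theta$. If $\lambda\ne0$, the image of $\theta$ spans $S$.*

*Proof.* The twists $\zeta_1,\zeta_2,\zeta_4,\zeta_5$ commute with $\psi$, because their curves are disjoint from its curve. On $H'\oplus H''$ they generate $SL(2,\mathbb Z)\times SL(2,\mathbb Z)$. So $\theta(\psi)$ commutes with this group.

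The group fixes $c_{12}$. It acts absolutely irreducibly on $W=H'\otimes H''$, because $SL(2,\mathbb Z)$ spans the $2\times2$ matrices. By Schur's lemma, $\theta(\psi)$ preserves both $\mathbb Qc_{12}$ and $W$ and is scalar on each. If the scalar on $W$ is $\lambda$, then trace zero forces the other to be $-4\lambda$. Thus $\theta(\psi)=\lambda(1-5P)$, which lies in $S$.

By (F1) and equivariance, $\theta(\psi)$ determines $\theta$, and the image of $\theta$ lies in $S$. The span of the image is $Sp(4,\mathbb Q)$-stable by the density argument of Step 2. Since $S$ is irreducible, this span is $0$ or $S$. ∎

### Step 4. Conclusion

**Proof of (a).** By (1), $e_4$ is an eigenvector with eigenvalue $-t^{-2}$ for both $\rho(\zeta_1)$ and $\rho(\zeta_2)=\rho(\xi\zeta_1\xi^{-1})$. Hence

$$\varphi(\psi)e_4=(-t^{-2})^{12}e_4=e^{-24h}e_4 .$$

So $\delta_1(\psi)\neq0$, and the Lemma gives $U_1=S\cong\Gamma_{0,2}$.

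**Proof of (b).** By (F2) and (F3), the group $\tau(\mathcal I)$ embeds equivariantly in $S$. So we may regard $\tau$, without changing its kernel, as a nonzero equivariant homomorphism $\mathcal I\to\mathfrak{sl}(V)$. By the Lemma it is a nonzero multiple of $\delta_1$. Hence $\ker\tau=\ker\delta_1=\mathcal F_2$, and this subgroup contains $\mathcal I\cap\ker\rho$.

**Proof of (c).** Since $1-5P\in U_1$, inclusion (2) gives $[P,U_k]\subseteq U_{k+1}$. Choose any nonzero $E\in\operatorname{End}V$ that kills $e_4$ and maps $W$ into $\mathbb Qe_4$. Then $\operatorname{tr}E=0$ and $[P,E]=E$. Taking adjoints gives $[P,E^*]=-E^*$. Thus $E$ and $E^*$ are linearly independent, and

$$[P,\,E\pm E^*]=E\mp E^*.$$

Starting from $E+E^*\in S=U_1$, induction gives

$$0\ne E+(-1)^{k-1}E^*\in U_k\qquad(k\ge1).$$

This element lies in $S$ for odd $k$ and in $A$ for even $k$. By irreducibility, $U_k$ contains $S\cong\Gamma_{0,2}$ or $A\cong\Gamma_{2,0}$, respectively. This completes the proof of the Theorem. ∎

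## 4. Supplement: equality in (c)

**Proposition.** *$U_k=S$ for odd $k$, and $U_k=A$ for even $k$.*

We use an invariant Hermitian form. Such forms are well known for the Burau representation [S] and for Hecke algebra representations [W]. The matrix below is a rescaled Temperley–Lieb Gram matrix, and we check its invariance directly.

*Proof.* Let $\dagger$ denote transposition combined with $t\mapsto t^{-1}$, that is, with $h\mapsto-h$. Put $q=t^5$, $p=1+q$, $\bar p=1+q^{-1}$ and $s=p\bar p$. Define

$$
G=G^\dagger=\begin{pmatrix}
s&p&1&p&p\\
\bar p&s&\bar p&1&1\\
1&p&s&p&p\\
\bar p&1&\bar p&s&1\\
\bar p&1&\bar p&1&s
\end{pmatrix}.
$$

We claim that

$$\rho(g)\,G\,\rho(g)^\dagger=G\qquad(g\in\mathcal M).\tag{3}$$

This holds for $\xi$, because $G$ is unchanged by permutations of the indices that preserve $\{1,3\}$ and $\{2,4,5\}$.

For $\zeta_1$, write $\rho(\zeta_1)=t^{-2}(N-1)$, where

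$$N=ae_3^\dagger+be_5^\dagger,\qquad a=e_2+pe_3+e_4,\qquad b=qe_1+pe_5.$$

The third and fifth columns of $G$ are $\bar pa+q^{-1}b$ and $a+\bar pb$. Therefore

$$K:=GN^\dagger=\bar p\,(aa^\dagger+bb^\dagger)+q^{-1}ba^\dagger+ab^\dagger .$$

It follows that $NG=K^\dagger=qK$. Also $NK=pK$, since $Na=pa$ and $Nb=pb$. Hence

$$(N-1)G(N^\dagger-1)=G+(p-q-1)K=G,$$

which proves (3).

At $h=0$ we have $p=\bar p=0$, so $G$ becomes a symmetric matrix $G_0$ of determinant $-2$. Let $g\in\mathcal F_k$ and $X=\delta_k(g)$. The coefficient of $h^k$ in (3) gives

$$XG_0+(-1)^k(XG_0)^T=0.$$

For even $k$, the matrix $XG_0$ is antisymmetric, so $\dim U_k\le10$. For odd $k$ it is symmetric, which confines $X$ to a $15$-dimensional space containing the identity. Since $X$ is traceless, $\dim U_k\le14$. Both inclusions in (c) are therefore equalities. ∎

## References

References other than [K1] are given from memory.

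- **[A]** M. Asada, *Two properties of the filtration of the outer automorphism groups of certain groups*, Math. Z. 218 (1995).
- **[FH]** W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.
- **[J]** V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987), 335–388.
- **[K1]** Y. Kasahara, *An expansion of the Jones representation of genus 2 and the Torelli group*, Algebr. Geom. Topol. 1 (2001), 39–55.
- **[K2]** Y. Kasahara, *An expansion of the Jones representation of genus 2 and the Torelli group II*, J. Knot Theory Ramifications 13 (2004).
- **[L]** M. Lazard, *Sur les groupes nilpotents et les anneaux de Lie*, Ann. Sci. École Norm. Sup. 71 (1954).
- **[M]** S. Morita, *Structure of the mapping class groups of surfaces: a survey and a prospect*, Geom. Topol. Monogr. 2 (1999), 349–406.
- **[P]** J. Powell, *Two theorems on the mapping class group of a surface*, Proc. Amer. Math. Soc. 68 (1978), 347–350.
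- **[S]** C. Squier, *The Burau representation is unitary*, Proc. Amer. Math. Soc. 90 (1984), 199–202.
- **[W]** H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. 92 (1988), 349–383.
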